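\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\bsig}{\overline{\sigma}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Fr}{\mathsf{F}}
\DeclareMathOperator{\Gr}{Gram}
\DeclareMathOperator{\Beta}{Beta}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Matrix models with arbitrary parameters]{Matrix models for Heckman-Opdam and multivariate Bessel processes with arbitrary parameters}
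\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct matrix models for Heckman-Opdam processes in which both families of parameters are arbitrary. For $\beta = 1, 2, 4$, the model is a random contraction assembled from independent $2 \times 2$ rotations, and the singular values of its corners along any monotone lattice path form a Heckman-Opdam process. Sun's theorem on the multilevel Jacobi ensemble is the case of principal specializations at $\beta = 1, 2$. For every positive integer $\beta$, and for every real $\beta$ larger than the number of particles minus one, we give a recursive matrix model for both the Heckman-Opdam and the multivariate Bessel processes, again with arbitrary parameters. The proofs rest on one change of variables in a space of vector-valued polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper realizes the Heckman-Opdam and multivariate Bessel processes by random matrices. These processes are continuous degenerations of Macdonald processes \cite{BC, BG}, and each depends on $\beta = 2\theta > 0$ and on two families of parameters $\pi$ and $\hpi$. Extending \cite{DW}, Sun showed in \cite{Sun} that at $\beta = 1, 2$ the generalized Wishart ensemble is a matrix model for the multivariate Bessel ensemble with arbitrary $(\pi, \hpi)$. For the Heckman-Opdam ensemble he obtained a matrix model, the Jacobi ensemble at $\beta = 1, 2$, when both families are principal specializations, that is, arithmetic progressions of step one. We remove this restriction on the parameters at $\beta = 1, 2, 4$. We also give recursive models for both processes at every positive integer $\beta$.

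The construction is suggested by the normalizing constants. In the Bessel case the constant has one Gamma integral for each pair $(\pi_j, \hpi_i)$, and these correspond to the independent entries of a Wishart matrix. In the Heckman-Opdam case it has one Beta integral for each pair. We will see that these correspond to independent rotations placed at the sites of a grid.

We now state the results. Throughout, $\pi_1, \ldots, \pi_n$ and $\hpi_1, \hpi_2, \ldots$ are real numbers subject only to
\[
\alpha_{ij} := \theta(\pi_j + \hpi_i) > 0.
\]
For a Young diagram $Y$ in the $m \times n$ rectangle, $\partial Y$ is the monotone lattice path from $(0, n)$ to $(m, 0)$ which borders $Y$. The Heckman-Opdam and multivariate Bessel processes on $\partial Y$, defined in Section \ref{sec:proc-def}, assign $\min\{i, j\}$ particles $\sigma^{i, j}$ to each vertex $(i, j)$ of the path. The ensembles of \cite{Sun} are the marginals on $\sigma^{1, n}, \ldots, \sigma^{m, n}$ when $Y$ is the whole rectangle, written in the Heckman-Opdam case in the coordinates $\bsig = -\log(1 - \sigma)$.

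\subsection{Results at $\beta = 1, 2, 4$}

Let $\FF = \RR, \CC, \HH$ for $\beta = 1, 2, 4$. Let $\gamma_{ij}$ be independent points of the unit ball of $\FF$ with densities proportional to $(1 - |\gamma|^2)^{\alpha_{ij} - 1}$, and set $c_{ij} = (1 - |\gamma_{ij}|^2)^{1/2}$. Let $G_{ij}$ be the unitary operator on $\FF^m \oplus \FF^n$ which acts by
\[
\begin{pmatrix} c_{ij} & \gamma_{ij} \\ -\overline{\gamma}_{ij} & c_{ij} \end{pmatrix}
\]
on coordinate $i$ of $\FF^m$ and coordinate $j$ of $\FF^n$, and which fixes the other coordinates. The \emph{network ensemble} is the $m \times n$ block $Z$ in
\[
(G_{m1} \cdots G_{mn}) \cdots (G_{11} \cdots G_{1n}) = \begin{pmatrix} * & Z \\ * & V \end{pmatrix}.
\]
Its entries do not depend on $m$ and $n$. For instance, its top left $2 \times 2$ corner is
\[
\begin{pmatrix} \gamma_{11} & c_{11}\gamma_{12} \\ c_{11}\gamma_{21} & c_{12}c_{21}\gamma_{22} - \gamma_{21}\overline{\gamma}_{11}\gamma_{12} \end{pmatrix}.
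\]
Let $\sigma^{i, j}$ be the squared singular values of the top left $i \times j$ corner of $Z$. Our first main result is the following.

{\renewcommand{\thetheorem}{\ref{thm:network}}
\begin{theorem}
For $\beta = 1, 2, 4$ and every $Y$, the spectra $(\sigma^v)_{v \in \partial Y}$ of the network ensemble form the Heckman-Opdam process with parameters $(\pi, \hpi)$.
\end{theorem}
\addtocounter{theorem}{-1}}

In particular, every Heckman-Opdam ensemble at $\beta = 1, 2, 4$ has a matrix model (Corollary \ref{corr:ensemble}). For principal specializations, the $G_{ij}$ can be taken to be the rotations which triangularize a Gaussian matrix. This recovers \cite[Corollaries 4.4 and 4.6]{Sun}, and it adds the quaternion case of the conjecture in \cite[Section 1.5]{BG} and the levels $m > n$.

{\renewcommand{\thetheorem}{\ref{corr:jacobi}}
\begin{corr}
For $\beta = 1, 2, 4$, the negative logarithms of the eigenvalues of the multilevel Jacobi ensemble with parameters $(A, n)$ form, on all levels $m \geq 1$, the Heckman-Opdam ensemble with $\pi = (A - n + 1, \ldots, A)$ and $\hpi = (0, 1, \ldots)$.
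\end{corr}
\addtocounter{theorem}{-1}}

Constant parameters are now allowed as well. If $\beta = 2$ and the $\gamma_{ij}$ are uniform in the disc, then the negative logarithms of the squared singular values of $V$ are exactly the Laguerre unitary ensemble (Corollary \ref{corr:lue}).

\subsection{Results at other values of $\beta$}

Call $\beta$ \emph{admissible} if it is a positive integer or if $\beta > \min\{m, n\} - 1$. The \emph{growth model} of Section \ref{sec:growth-def} builds $\lambda = \sigma^{i, j}$ from $\kappa = \sigma^{i - 1, j - 1}$, $\mu = \sigma^{i - 1, j}$ and $\nu = \sigma^{i, j - 1}$ by solving
\begin{equation} \label{eq:intro-rule}
\prod_r (t - \kappa_r) \prod_r (t - \lambda_r) = t^{1_{i = j}} \prod_r (t - \mu_r) \prod_r (t - \nu_r) - |W(t)|^2.
\end{equation}
For integer $\beta$, the polynomial $W$ takes values in $\RR^\beta$. It is obtained by Lagrange interpolation from independent uniform unit vectors and from one Beta or Gamma variable with parameters $\alpha_{ij}$ and $\theta$. Equivalently, $\lambda$ is the list of squared singular values of an explicit real block arrow matrix (Proposition \ref{prop:arrow}). Our second main result is the following.

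{\renewcommand{\thetheorem}{\ref{thm:growth}}
\begin{theorem}
For admissible $\beta$ and every $Y$, the spectra $(\sigma^v)_{v \in \partial Y}$ of the growth model with Beta inputs form the Heckman-Opdam process with parameters $(\pi, \hpi)$. With Gamma inputs they form the multivariate Bessel process with parameters $(\pi, \hpi)$.
\end{theorem}
\addtocounter{theorem}{-1}}

Non-integer values $\beta < \min\{m, n\} - 1$ are not covered.

\subsection{Relation to the literature}

The closest work is \cite{Sun}, together with the papers \cite{BP, DW} on the complex generalized Wishart ensemble and the paper \cite{BG} which introduced the Heckman-Opdam process. Products of truncated Haar matrices were related to Schur processes at $\beta = 2$ in \cite{BGS}, and to Macdonald processes in \cite{Ahn}, where the resulting Markov chains are extended to all $\beta > 0$. In these models one of the two families of parameters is principal. The rank one constructions of \cite{FR}, the Jacobi-Pi\~neiro minor process of \cite{AvMW} and the triangular matrices of \cite{FW, For} also leave at most one family free. We know of no earlier matrix model for the Heckman-Opdam ensemble with both families arbitrary, even on a single level.

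On the Bessel side, \cite{DEKV} gives a recursive arrow matrix model at all $\beta > 0$ when one family is constant. With both families arbitrary, the models we know of are those of \cite{DW, Sun} at $\beta = 1, 2$. The recent work \cite{PX} studies a related Gaussian corners process with external source, which at general $\beta$ is defined through its density.

Several of our ingredients are classical. The $\gamma_{ij}$ are the Schur parameters of the contraction $Z$ (see \cite{Con}). The use of independent Beta-distributed rotations goes back to Hurwitz's parametrization of Haar measure (see \cite{DF}), and the order of rotations in Section \ref{sec:jacobi} is that of the array in \cite{GK}. We take from \cite{DW, Sun} the idea that the parameters enter the matrix density only through the spectra, and from \cite{And, FR, DEKV} the idea of producing interlacing particles as roots of a random polynomial. For scalar $W$, equation (\ref{eq:intro-rule}) is the Jacobi-Mumford description of a hyperelliptic Jacobian \cite{Mum}. The use of $\RR^\beta$ in rank two, and the Gindikin set which appears in our definition of admissibility, are familiar from symmetric cones \cite{FK}.

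\begin{remark}
Equation (\ref{eq:intro-rule}) is a local rule in the sense of Fomin \cite{Fom}, so the growth model is a randomized RSK correspondence for Heckman-Opdam functions. Randomized RSK correspondences are known for other degenerations and special cases of the Macdonald Cauchy identity \cite{MP, BuP, AF}. A complete lift of RSK to Macdonald polynomials is described as open in \cite{qt}.
\end{remark}

\subsection{Outline of method and organization}

We add the boxes of $Y$ one at a time. Section \ref{sec:proc} defines the processes and computes the effect of one box on their densities. Section \ref{sec:growth} shows that this effect is produced by a change of variables: a polynomial $W$ as in (\ref{eq:intro-rule}) can be parametrized by its values at $\kappa$ or by its values at $\lambda$. Section \ref{sec:classical} shows that the corners of Wishart and network matrices obey the same rule, and derives the corollaries. Appendix \ref{sec:det} contains a determinant identity.

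\section{Multivariate Bessel and Heckman-Opdam processes} \label{sec:proc}

In this section we write down both processes in the coordinates that we will use, and compare their densities on two paths which differ by a box.

\subsection{Notations}

A \emph{spectrum} is a possibly empty sequence $\sigma = (\sigma_1 > \cdots > \sigma_k > 0)$, and $\ell(\sigma) = k$ is its length. We set
\[
|\sigma| = \sum_r \sigma_r, \qquad \Pi(\sigma) = \prod_r \sigma_r, \qquad p_\sigma(t) = \prod_r (t - \sigma_r), \qquad D(\sigma) = p_\sigma(1),
\]
and $\Delta(\sigma) = \prod_{r < r'} (\sigma_r - \sigma_{r'})$, $\Delta(\sigma, \tau) = \prod_{r, r'} |\sigma_r - \tau_{r'}|$. We write $\tau \prec \sigma$ if $\ell(\sigma) - \ell(\tau) \in \{0, 1\}$ and $\sigma_1 > \tau_1 > \sigma_2 > \tau_2 > \cdots$. The spectrum of an $i \times j$ matrix is the list of its $\min\{i, j\}$ squared singular values; for our random matrices these are almost surely distinct and positive.

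\subsection{Branching weights}

Let $\delta = 1$ if $\ell(\sigma) = \ell(\tau)$ and $\delta = 0$ otherwise, and define
\[
\psi(\sigma/\tau) = \frac{1_{\tau \prec \sigma}}{\Gamma(\theta)^{\ell(\tau)}} \left( \frac{\Delta(\sigma, \tau)}{\Delta(\sigma)\Delta(\tau)} \cdot \frac{\Pi(\tau)^\delta}{\Pi(\sigma)^\delta} \right)^{\theta - 1}, \qquad b(\sigma) = \frac{\Pi(\sigma)^{\theta - 1}}{\Gamma(\theta)^{\ell(\sigma)}}.
\]
In the \emph{Bessel case}, the branching weight, the reference measure and the constant attached to a box are
\[
P_a(\sigma/\tau) = \psi(\sigma/\tau) e^{-\theta a (|\sigma| - |\tau|)}, \qquad d_*\sigma = d\sigma, \qquad K_{ij} = \alpha_{ij}^{-\theta}.
\]
In the \emph{Heckman-Opdam case}, all spectra lie in $(0, 1)$ and
\[
P_a(\sigma/\tau) = \psi(\sigma/\tau) D(\tau)^{1 - \theta} \left( \frac{D(\sigma)}{D(\tau)} \right)^{\theta a}, \qquad d_*\sigma = \frac{d\sigma}{D(\sigma)}, \qquad K_{ij} = \frac{\Gamma(\alpha_{ij})}{\Gamma(\alpha_{ij} + \theta)}.
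\]
In both cases we set $Q_a(\sigma/\tau) = P_a(\sigma/\tau) b(\sigma)/b(\tau)$. In the coordinates $\bsig_r = -\log(1 - \sigma_r)$, the Heckman-Opdam reference measure is Lebesgue measure, and $P_a$ and $b$ are the limits of the Macdonald branching weights and norms computed in \cite{BG} and \cite[Section 2]{Sun}.

\subsection{Definition of the processes} \label{sec:proc-def}

Let $Y \subset \{1, \ldots, m\} \times \{1, \ldots, n\}$ be a Young diagram with row lengths $Y_i$ and column lengths $Y'_j$. The path $\partial Y$ runs from $(0, n)$ to $(m, 0)$. It has one step $(i - 1, Y_i) \to (i, Y_i)$ for each $i$ and one step $(Y'_j, j) \to (Y'_j, j - 1)$ for each $j$. To each vertex $(i, j)$ attach a spectrum $\sigma^{i, j}$ of length $\min\{i, j\}$. The \emph{multivariate Bessel process} and the \emph{Heckman-Opdam process} on $\partial Y$ are given, in the respective cases, by
\begin{equation} \label{eq:process}
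\PP_Y = \prod_{(i, j) \in Y} K_{ij}^{-1} \prod_{i = 1}^m P_{\hpi_i}\big(\sigma^{i, Y_i}/\sigma^{i - 1, Y_i}\big) \prod_{j = 1}^n Q_{\pi_j}\big(\sigma^{Y'_j, j}/\sigma^{Y'_j, j - 1}\big) \prod_{v \in \partial Y} d_*\sigma^v.
\end{equation}
We do not assume that $\PP_Y$ has mass one. For admissible $\beta$ this follows from Theorem \ref{thm:growth}.

Suppose $Y$ is the whole rectangle. Integrating out $\sigma^{m, 1}, \ldots, \sigma^{m, n - 1}$ leaves
\begin{equation} \label{eq:ensemble}
\prod_{i \leq m,\, j \leq n} K_{ij}^{-1} \; Q_\pi(\sigma^{m, n}) \prod_{i = 1}^m P_{\hpi_i}(\sigma^{i, n}/\sigma^{i - 1, n}) \, d_*\sigma^{i, n},
\end{equation}
where
\[
Q_\pi(\sigma^{m, n}) := b(\sigma^{m, n}) \int \prod_{j = 1}^n P_{\pi_j}(\sigma^{m, j}/\sigma^{m, j - 1}) \prod_{j = 1}^{n - 1} d_*\sigma^{m, j}.
\]
The last integral is the one by which the multivariate Bessel and Heckman-Opdam functions with argument $-\theta\pi$ are defined in \cite[Sections 2.3 and 2.4]{Sun}. Hence (\ref{eq:ensemble}) is the multivariate Bessel ensemble \cite[(3.1)]{Sun}, or, in the coordinates $\bsig$, the Heckman-Opdam ensemble \cite[(4.1)]{Sun}.

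\subsection{Adding a box} \label{sec:box}

Let $Y^+ = Y \cup \{(i, j)\}$ be a Young diagram in the rectangle with one more box than $Y$. We will always write
\[
k = \min\{i, j\} - 1, \quad \alpha = \alpha_{ij}, \quad \kappa = \sigma^{i - 1, j - 1}, \quad \mu = \sigma^{i - 1, j}, \quad \nu = \sigma^{i, j - 1}, \quad \lambda = \sigma^{i, j}.
\]
Thus $\partial Y$ passes through $\mu, \kappa, \nu$, and $\partial Y^+$ passes through $\mu, \lambda, \nu$. We have $\ell(\kappa) = k$ and $\ell(\lambda) = k + 1$, while $(\ell(\mu), \ell(\nu))$ is $(k, k)$, $(k, k + 1)$ or $(k + 1, k)$. Define the monic polynomial of degree $2k + 1$
\begin{equation} \label{eq:g}
g(t) = t^{2k + 1 - \ell(\mu) - \ell(\nu)} p_\mu(t) p_\nu(t).
\end{equation}
Discarding a null set, assume that $\mu$ and $\nu$ have no common entry. Pad them with zeros to length $k + 1$, and put $e_{2r - 1} = \max\{\mu_r, \nu_r\}$ and $e_{2r} = \min\{\mu_r, \nu_r\}$. The roots of $g$ are $e_1, \ldots, e_{2k + 1}$. With
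\begin{equation} \label{eq:bands}
I_0 = (e_1, \infty), \qquad I_r = (e_{2r + 1}, e_{2r}) \quad (1 \leq r \leq k),
\end{equation}
the conditions $\kappa \prec \mu$, $\kappa \prec \nu$ mean that $\kappa \in I_1 \times \cdots \times I_k$, and the conditions $\mu \prec \lambda$, $\nu \prec \lambda$ mean that $\lambda \in I_0 \times \cdots \times I_k$. If some $I_r$ is empty, the densities of $\PP_Y$ and $\PP_{Y^+}$ both vanish. We may therefore assume $e_1 > \cdots > e_{2k + 1}$, so that the $I_r$ are the components of $\{g > 0\}$. For $\sigma$ with entries in these intervals, define
\begin{equation} \label{eq:omega}
\omega(\sigma) = \Gamma(\theta)^{-\ell(\sigma)} \Big( \Delta(\sigma)^{-2} \prod_r g(\sigma_r) \Big)^{\theta - 1}.
\end{equation}

\begin{lemma} \label{lem:weights}
There is a constant $C > 0$, independent of $\kappa$ and $\lambda$, such that on these products of intervals
\begin{align*}
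Q_{\pi_j}(\mu/\kappa) P_{\hpi_i}(\nu/\kappa) \, d_*\kappa &= C \chi^-(\kappa) \omega(\kappa) \, d\kappa, \\
P_{\hpi_i}(\lambda/\mu) Q_{\pi_j}(\lambda/\nu) \, d_*\lambda &= C \chi^+(\lambda) \omega(\lambda) \, d\lambda.
\end{align*}
In the Bessel case, $\chi^-(\kappa) = e^{\alpha(|\kappa| - |\mu| - |\nu|)}$ and $\chi^+(\lambda) = e^{-\alpha|\lambda|}$. In the Heckman-Opdam case,
\[
\chi^-(\kappa) = \rho^{2\theta} \left( \frac{g(1)}{D(\kappa)} \right)^{\alpha - 1}, \qquad \chi^+(\lambda) = D(\lambda)^{\alpha - 1} 1_{\lambda_1 < 1}, \qquad \text{where } \rho^2 := \frac{g(1)}{D(\kappa)^2}.
\]
\end{lemma}
\begin{proof}
Put $\delta_\mu = k + 1 - \ell(\mu)$ and $\delta_\nu = k + 1 - \ell(\nu)$. For $\sigma = \kappa$ or $\lambda$ we have
\[
\prod_r g(\sigma_r) = \Pi(\sigma)^{\delta_\mu + \delta_\nu - 1} \Delta(\sigma, \mu) \Delta(\sigma, \nu).
\]
The exponent $\delta$ equals $\delta_\mu$ in $\psi(\mu/\kappa)$ and $1 - \delta_\mu$ in $\psi(\lambda/\mu)$, and likewise for $\nu$. Multiplying out gives
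\[
\frac{b(\mu)}{b(\kappa)} \psi(\mu/\kappa) \psi(\nu/\kappa) = C_0\, \omega(\kappa), \qquad \frac{b(\lambda)}{b(\nu)} \psi(\lambda/\mu) \psi(\lambda/\nu) = C_0\, \omega(\lambda),
\]
with the same constant
\[
C_0 = \Gamma(\theta)^{-\ell(\mu)} \left( \frac{\Pi(\mu)^{1 - \delta_\mu} \Pi(\nu)^{-\delta_\nu}}{\Delta(\mu)\Delta(\nu)} \right)^{\theta - 1}.
\]
In the Bessel case the remaining factors are $\chi^\mp$ times $e^{\theta\hpi_i|\mu| + \theta\pi_j|\nu|}$. In the Heckman-Opdam case they are
\[
D(\kappa)^{1 - 2\theta - \alpha} D(\mu)^{\theta\pi_j} D(\nu)^{\theta\hpi_i} \qquad \text{and} \qquad D(\lambda)^{\alpha - 1} D(\mu)^{1 - \theta - \theta\hpi_i} D(\nu)^{1 - \theta - \theta\pi_j}.
\]
Since $g(1) = D(\mu)D(\nu)$, these are $\chi^\mp$ times $D(\mu)^{1 - \theta - \theta\hpi_i} D(\nu)^{1 - \theta - \theta\pi_j}$.
\end{proof}

\section{The growth model} \label{sec:growth}

We prove the change of variables on which the paper rests, use it to define and solve the growth model, and then express each step of the model by a matrix.

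\subsection{A change of variables}

Fix $k \geq 0$, and suppose that $\beta$ is a positive integer or that $\beta > k$. Set $N = \beta$ if $\beta$ is an integer and $N = k + 1$ otherwise. Write $\Gr$ for the Gram determinant of $k + 1$ vectors in $\RR^N$. A \emph{$\beta$-frame of size $k + 1$} is a random tuple $u = (u_0, \ldots, u_k)$ of unit vectors in $\RR^N$ with law
\[
\Fr(du) = \text{const} \cdot \Gr(u)^{(\beta - N)/2} \, du.
\]
Here $du$ is the product of surface measures, or of counting measures if $N = 1$. When $N = \beta$ the Gram factor is omitted, here and below, so that the $u_r$ are independent and uniform. When $N = k + 1$ and $u$ is uniform, $\Gr(u)$ is the product over $1 \leq r \leq k$ of the squared distances from $u_r$ to the span of $u_0, \ldots, u_{r - 1}$. These are independent $\Beta(\frac{N - r}{2}, \frac{r}{2})$ variables, so $\Fr$ can be normalized because $\beta > k$.

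Let $g = \prod_a (t - e_a)$ with $e_1 > \cdots > e_{2k + 1}$, define $I_r$ and $\omega$ by (\ref{eq:bands}) and (\ref{eq:omega}), and fix $t_0 \in (e_1, \infty]$. Given $\kappa \in I_1 \times \cdots \times I_k$, $s > 0$ and $u$, define the $\RR^N$-valued polynomial
\begin{equation} \label{eq:W}
W(t) = p_\kappa(t) \left( \sqrt{s}\, u_0 + \sum_{r = 1}^k w_r \Big( \frac{1}{t - \kappa_r} - \frac{1}{t_0 - \kappa_r} \Big) \right), \qquad w_r = \frac{\sqrt{g(\kappa_r)}}{p_\kappa'(\kappa_r)} u_r.
\end{equation}
It is the unique polynomial of degree at most $k$ with
\begin{equation} \label{eq:interp}
W(\kappa_r) = \sqrt{g(\kappa_r)}\, u_r \quad (1 \leq r \leq k), \qquad (W/p_\kappa)(t_0) = \sqrt{s}\, u_0.
\end{equation}
In particular $p_\kappa$ divides $g - |W|^2$.

\begin{prop} \label{prop:cov}
For almost every $(\kappa, s, u)$ there is a $\lambda \in I_0 \times \cdots \times I_k$ with
\begin{equation} \label{eq:rule}
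p_\kappa p_\lambda = g - |W|^2.
\end{equation}
The map $(\kappa, s, u) \mapsto \lambda$ pushes the measure
\[
\omega(\kappa) \, d\kappa \; \frac{s^{\theta - 1} ds}{\Gamma(\theta)} \; \Fr(du)
\]
forward to the measure $\omega(\lambda) \, d\lambda$ on $I_0 \times \cdots \times I_k$.
\end{prop}
\begin{proof}
We compute one measure in two systems of coordinates.

\emph{Step 1: the measure.} Let $\cP$ be the space of $\RR^N$-valued polynomials of degree at most $k$. Let $dW$ be Lebesgue measure on their coefficients, let $\Gr(W)$ be the Gram determinant of the coefficients, and put $h = g - |W|^2$. Suppose that $W(e_a) \neq 0$ for all $a$ and that $h$ has a root in each of $I_1, \ldots, I_k$. The polynomial $h$ is monic of degree $2k + 1$ and negative at every $e_a$. Counted with multiplicity, it therefore has exactly two roots in each of $I_1, \ldots, I_k$ and one root in $I_0$. Call $W$ \emph{regular} if moreover these roots are simple. Regular polynomials form an open subset of $\cP$.

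Let $\cX$ be the set of triples $(W, \kappa, \lambda)$ with $W$ regular, $\kappa \in I_1 \times \cdots \times I_k$, $\lambda \in I_0 \times \cdots \times I_k$ and $h = p_\kappa p_\lambda$. It is a $2^k$-sheeted cover of the set of regular polynomials, so $dW$ lifts to it. On $\cX$ define
\[
\cM = \frac{\Gr(W)^{(\beta - N)/2}}{\Delta(\kappa, \lambda)} \, dW.
\]

\emph{Step 2: the coordinates.} The first system is $(\kappa, s, u)$, with $W$ given by (\ref{eq:interp}). The second is $(\lambda, u)$, with $W$ given by
\[
W(\lambda_{r + 1}) = \sqrt{g(\lambda_{r + 1})}\, u_r \qquad (0 \leq r \leq k).
\]
The two systems assign different tuples $u$ to the same point of $\cX$. A point of $\cX$ determines its coordinates in the second system, because $|W|^2 = g > 0$ at the roots of $h$. It determines its coordinates in the first system unless $(W/p_\kappa)(t_0) = 0$, which confines $W$ to a proper subspace of $\cP$.

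Conversely, in either system almost every choice of coordinates gives a regular $W$. To see this, let $y_r \in I_r$, for $1 \leq r \leq k$, be $\kappa_r$ in the first system and $\lambda_{r + 1}$ in the second. Let $T$ be $s$ in the first system and $\lambda_1$ in the second. Fix $y$ and $u$. Then $W$ is real analytic in $T$, and Lagrange's formula gives
\[
W = \sqrt{T}\, u_0\, p_y + O(1) \qquad \text{as } T \to \infty.
\]
Hence each $W(e_a)$ is unbounded in $T$. So is
\[
h'(y_r) = g'(y_r) - 2\sqrt{g(y_r)}\, \langle u_r, W'(y_r) \rangle,
\]
provided that $\langle u_r, u_0 \rangle \neq 0$, which holds for almost every $u$. These analytic functions are thus nonzero for almost every $T$, and then $W$ is regular by Step 1. This proves the first assertion. It also shows that each system gives a smooth bijection from a set of full measure onto a subset of $\cX$ of full measure.

\emph{Step 3: the Jacobians.} Fix a point in the first system. With $\kappa$ frozen at its value there, use the linear coordinates $W(\kappa_1), \ldots, W(\kappa_k), (W/p_\kappa)(t_0)$ on $\cP$. The last one is the coefficient of $t^k$ plus a linear combination of the others. Passing to these coordinates therefore multiplies $dW$ by $\Delta(\kappa)^N$ and the Gram determinant by $\Delta(\kappa)^2$. In particular,
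\begin{equation} \label{eq:gram}
\Gr(W) = \Delta(\kappa)^{-2}\, s \prod_r g(\kappa_r) \cdot \Gr(u).
\end{equation}
Denoting variations by dots and differentiating (\ref{eq:interp}), we get
\begin{align*}
\dot W(\kappa_r) &= \Big( \frac{g'(\kappa_r)}{2\sqrt{g(\kappa_r)}} u_r - W'(\kappa_r) \Big) \dot\kappa_r + \sqrt{g(\kappa_r)}\, \dot u_r, \\
(\dot W/p_\kappa)(t_0) &= \frac{u_0}{2\sqrt{s}}\, \dot s + \sqrt{s}\, \dot u_0 + (\text{terms linear in } \dot\kappa).
\end{align*}
The differential is block triangular. In the block of $(\dot\kappa_r, \dot u_r)$, the vector $\dot u_r$ ranges over $u_r^\perp$, and the component of the coefficient of $\dot\kappa_r$ along $u_r$ is $h'(\kappa_r)/(2\sqrt{g(\kappa_r)})$. This block has determinant $\frac{1}{2} g(\kappa_r)^{N/2 - 1} |h'(\kappa_r)|$ in absolute value. The block of $(\dot s, \dot u_0)$ contributes $\frac{1}{2} s^{N/2 - 1}$. Since $\prod_r |h'(\kappa_r)| = \Delta(\kappa)^2 \Delta(\kappa, \lambda)$, we obtain
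\[
dW = 2^{-k - 1} \Delta(\kappa)^{2 - N} \Delta(\kappa, \lambda) \Big( s \prod_r g(\kappa_r) \Big)^{N/2 - 1} d\kappa \, ds \, du.
\]
Together with (\ref{eq:gram}), this gives
\[
\cM = 2^{-k - 1} \Delta(\kappa)^{2 - \beta} \Big( s \prod_r g(\kappa_r) \Big)^{\theta - 1} \Gr(u)^{(\beta - N)/2} \, d\kappa \, ds \, du.
\]
In the second system we use the linear coordinates $W(\lambda_1), \ldots, W(\lambda_{k + 1})$. All $k + 1$ blocks are now of the first kind, and $\prod_r |h'(\lambda_r)| = \Delta(\lambda)^2 \Delta(\kappa, \lambda)$. The same computation gives
\[
\cM = 2^{-k - 1} \Delta(\lambda)^{2 - \beta} \Big( \prod_r g(\lambda_r) \Big)^{\theta - 1} \Gr(u)^{(\beta - N)/2} \, d\lambda \, du.
\]
Thus one and the same multiple of $\cM$ equals $\omega(\kappa)\, d\kappa\, \Gamma(\theta)^{-1} s^{\theta - 1} ds\, \Fr(du)$ in the first system and $\omega(\lambda)\, d\lambda\, \Fr(du)$ in the second. As $\Fr$ is a probability measure, the proposition follows.
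\end{proof}

\subsection{Definition of the growth model} \label{sec:growth-def}

Let $\beta$ be admissible, and use the notation of Section \ref{sec:box}. The \emph{inputs} at the box $(i, j)$ are a $\beta$-frame $u$ of size $k + 1$ and one further random variable, independent of $u$.
\begin{itemize}
\item In the Bessel case, this is a Gamma variable $s$ with density $\alpha^\theta s^{\theta - 1} e^{-\alpha s}/\Gamma(\theta)$. We set $t_0 = \infty$.
\item In the Heckman-Opdam case, it is a variable $B \sim \Beta(\alpha, \theta)$. We set $t_0 = 1$ and $s = \rho^2(1 - B)$, where $\rho^2 = g(1)/D(\kappa)^2$.
\end{itemize}
The \emph{local rule} determines $\lambda$ from $\kappa, \mu, \nu$ and the inputs by (\ref{eq:g}), (\ref{eq:W}) and (\ref{eq:rule}). In the \emph{growth model}, the inputs at different boxes are independent, $\sigma^{i, j}$ is empty if $ij = 0$, and all other $\sigma^{i, j}$ are produced by the local rule.

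Comparing coefficients of $t^{2k}$ in (\ref{eq:rule}), or evaluating it at $t = 1$, gives in the two cases
\begin{equation} \label{eq:conserve}
|\kappa| + |\lambda| = |\mu| + |\nu| + s, \qquad D(\kappa) D(\lambda) = g(1) B = D(\mu) D(\nu) B.
\end{equation}
These are the analogues of weight conservation in the RSK correspondence.

\subsection{Matrix model at admissible $\beta$}

The following induction step will also be used in Section \ref{sec:classical}.

\begin{prop} \label{prop:step}
Suppose that the spectra on $\partial Y$ have law $\PP_Y$ and that the inputs at $(i, j)$ are independent of them. Then the local rule is almost surely well defined, and replacing $\kappa$ by $\lambda$ gives spectra on $\partial Y^+$ with law $\PP_{Y^+}$.
\end{prop}
\begin{proof}
Fix the spectra on $\partial Y$ other than $\kappa$. Given $\kappa$, the variable $s$ has a density, so $\lambda$ is well defined by Proposition \ref{prop:cov}. We claim that this density is
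\begin{equation} \label{eq:s-density}
K_{ij}^{-1} \frac{\chi^+(\lambda)}{\chi^-(\kappa)} \frac{s^{\theta - 1}}{\Gamma(\theta)},
\end{equation}
where $\lambda = \lambda(\kappa, s, u)$. In the Bessel case, (\ref{eq:conserve}) gives $\chi^+(\lambda)/\chi^-(\kappa) = e^{-\alpha s}$, as needed. In the Heckman-Opdam case, for every $s > 0$ we have $D(\kappa)D(\lambda) = g(1)(1 - s/\rho^2)$. Since $\lambda_2, \ldots, \lambda_{k + 1} < e_1 < 1$, we see that $\lambda_1 < 1$ if and only if $s < \rho^2$. Hence
\[
\frac{\chi^+(\lambda)}{\chi^-(\kappa)} = \rho^{-2\theta} (1 - s/\rho^2)^{\alpha - 1} 1_{s < \rho^2},
\]
and (\ref{eq:s-density}) is the density of $\rho^2(1 - B)$.

By Lemma \ref{lem:weights}, the factors of $\PP_Y$ which involve $\kappa$ are $C\chi^-(\kappa)\omega(\kappa)\, d\kappa$. Multiplying them by the conditional law of $(s, u)$ gives
\[
K_{ij}^{-1} C \chi^+(\lambda) \cdot \omega(\kappa) \, d\kappa \, \frac{s^{\theta - 1} ds}{\Gamma(\theta)} \, \Fr(du).
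\]
By Proposition \ref{prop:cov}, this pushes forward to $K_{ij}^{-1} C \chi^+(\lambda) \omega(\lambda)\, d\lambda$. By Lemma \ref{lem:weights} again, these are the factors of $\PP_{Y^+}$ which involve $\lambda$, together with the constant of the new box. All other factors of $\PP_Y$ and $\PP_{Y^+}$ agree.
\end{proof}

\begin{theorem} \label{thm:growth}
For admissible $\beta$ and every $Y$, the spectra $(\sigma^v)_{v \in \partial Y}$ of the growth model with Beta inputs form the Heckman-Opdam process with parameters $(\pi, \hpi)$. With Gamma inputs they form the multivariate Bessel process with parameters $(\pi, \hpi)$.
\end{theorem}
\begin{proof}
If $Y$ is empty, all spectra on $\partial Y$ are empty and $\PP_Y$ is a unit mass. In general, the spectra on $\partial Y$ depend only on the inputs at the boxes of $Y$, so Proposition \ref{prop:step} applies. Induct on the number of boxes.
\end{proof}

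We now write the local rule in matrix form. Fix a linear map $E$ from $\RR^N$ to the real symmetric $d \times d$ matrices with $E(v)^2 = |v|^2 I$. For example, take $d = 2^N$ and let $E(v)$ be the sum of exterior and interior multiplication by $v$ on $\bigwedge \RR^N$. Put $\kappa_{k + 1} = 0$, and expand
\begin{equation} \label{eq:partial}
f_\mu(t) := \frac{t^{k - \ell(\mu)} p_\mu(t)}{p_\kappa(t)} = 1 - \sum_{r = 1}^{\ell(\mu)} \frac{a_r}{t - \kappa_r}, \qquad f_\nu(t) := \frac{t^{k - \ell(\nu)} p_\nu(t)}{p_\kappa(t)} = 1 - \sum_{r = 1}^{\ell(\nu)} \frac{\ha_r}{t - \kappa_r}.
\end{equation}
By interlacing, $a_r$ and $\ha_r$ are positive. Let $M$ be the $\ell(\mu) \times \ell(\nu)$ block matrix whose only nonzero blocks are $M_{rr} = \sqrt{\kappa_r}\, I$ for $r \leq k$. Define a block column $x$, a block row $y$ and a block $z$ by
\[
x_r = \frac{E(w_r)}{\sqrt{\kappa_r \ha_r}} \quad (r \leq k), \qquad y_r = \sqrt{\ha_r}\, I \quad (r \leq \ell(\nu)), \qquad z = E\Big( \sqrt{s}\, u_0 - \sum_{r = 1}^k \frac{w_r}{t_0 - \kappa_r} \Big),
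\]
with $x_{k + 1} = \sqrt{a_{k + 1}}\, I$ if $\ell(\mu) = k + 1$.

\begin{prop} \label{prop:arrow}
The squared singular values of $\left( \begin{smallmatrix} M & x \\ y & z \end{smallmatrix} \right)$ are $\lambda_1, \ldots, \lambda_{k + 1}$, each with multiplicity $d$.
\end{prop}
\begin{proof}
We have $t f_\mu f_\nu = g/p_\kappa^2$. Comparing double poles gives $|w_r|^2 = \kappa_r a_r \ha_r$, so $x_r^T x_r = a_r I$ for all $r$. The determinant in (\ref{eq:border}) is therefore
\[
\det \begin{pmatrix} \sqrt{t}\, f_\nu I & E(W/p_\kappa) \\ E(W/p_\kappa) & \sqrt{t}\, f_\mu I \end{pmatrix} = \left( \frac{g - |W|^2}{p_\kappa^2} \right)^d = \left( \frac{p_\lambda}{p_\kappa} \right)^d.
\]
Since $p_M = p_\kappa^d$, Lemma \ref{lem:border} gives the result.
\end{proof}

\section{The generalized Wishart ensemble and the network ensemble} \label{sec:classical}

In this section $\beta = 1, 2, 4$, and we identify $\FF$ with $\RR^\beta$. We show that the spectra of the corners of one matrix can play the role of the growth model, first for Gaussian matrices and then for the network ensemble.

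\subsection{Corners and the local rule}

Let $Z$ be a matrix over $\FF$, and let $\sigma^{i, j}$ be the spectrum of its top left $i \times j$ corner. For the box $(i, j)$ of Section \ref{sec:box}, write this corner as $\left( \begin{smallmatrix} M & x \\ y & z \end{smallmatrix} \right)$ with $z = Z_{ij}$. Then $\kappa$, $\mu$ and $\nu$ are the spectra of $M$, $(M \; x)$ and $\left( \begin{smallmatrix} M \\ y \end{smallmatrix} \right)$. By Lemma \ref{lem:border},
\begin{equation} \label{eq:matrix-rule}
p_\kappa p_\lambda = g - |W|^2, \qquad W(t) := p_\kappa(t) \big( z + y M^* (t - MM^*)^{-1} x \big),
\end{equation}
and $W$ is a polynomial of degree at most $k$. In particular $|W(\kappa_r)|^2 = g(\kappa_r)$. The values $W(\kappa_r)$ depend only on $M, x, y$, whose entries lie in boxes of $Y$.

\begin{lemma} \label{lem:phases}
Suppose that $(Z_v)_{v \in Y}$ has a Lebesgue density which is a function of the spectra on $\partial Y$, and that these spectra have law $\PP_Y$. Then the vectors $u_r := W(\kappa_r)/\sqrt{g(\kappa_r)}$, for $1 \leq r \leq k$, are independent, uniform on the unit sphere of $\FF$, and independent of the spectra on $\partial Y$.
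\end{lemma}
\begin{proof}
Lebesgue measure on the matrices $M$ is invariant under left and right multiplication by unitary matrices over $\FF$. It is therefore the image of a product measure under
\[
M = \sum_{r = 1}^k \sqrt{\kappa_r}\, \xi_r q_r \eta_r^*.
\]
Here $\kappa$ carries some measure on spectra, $(\xi_r)$ and $(\eta_r)$ are uniform orthonormal $k$-tuples of column vectors, and the $q_r$ are independent uniform unit scalars. Inserting the $q_r$ is harmless because $(\xi_r q_r)$ has the same law as $(\xi_r)$.

Neither $MM^*$ nor $M^*M$ depends on $q$. A vertex $(i', j')$ of $\partial Y$ which precedes $(i - 1, j - 1)$ has $i' \leq i - 1$ and $j' \geq j - 1$. Its corner $Z'$ contains the first $i'$ rows of $M$ in full, so $Z'Z'^*$ depends on $M$ only through $MM^*$. In the same way, at a later vertex $Z'^*Z'$ depends on $M$ only through $M^*M$. Hence the spectra on $\partial Y$ do not depend on $q$, and neither does the density of $(Z_v)_{v \in Y}$. We may thus realize the array so that the $q_r$ are uniform, independent, and independent of $\kappa, \xi, \eta$ and of the entries outside $M$.

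Now
\[
W(\kappa_r) = p_\kappa'(\kappa_r) \sqrt{\kappa_r}\, (y\eta_r)\, \overline{q}_r\, (\xi_r^* x).
\]
This is almost surely nonzero, because $g(\kappa_r) > 0$ under $\PP_Y$. Conditionally on everything except $q$, the $u_r$ are therefore independent and uniform.
\end{proof}

\subsection{The generalized Wishart ensemble}

Let the $Z_{ij} \in \FF$ be independent, with densities proportional to $e^{-\alpha_{ij}|z|^2}$. For $\beta = 1, 2$ and rectangular $Y$, the next statement contains the results of \cite{DW} and \cite[Corollary 3.5]{Sun}.

\begin{theorem} \label{thm:wishart}
For $\beta = 1, 2, 4$ and every $Y$, the spectra $(\sigma^v)_{v \in \partial Y}$ of this matrix form the multivariate Bessel process with parameters $(\pi, \hpi)$.
\end{theorem}
\begin{proof}
We have $\sum_{j \leq Y_i} |Z_{ij}|^2 = |\sigma^{i, Y_i}| - |\sigma^{i - 1, Y_i}|$, and similarly for columns. Since $\alpha_{ij} = \theta\hpi_i + \theta\pi_j$, the density of $(Z_v)_{v \in Y}$ is a function of the spectra on $\partial Y$. Assume the theorem for $Y$ and add the box $(i, j)$. The entry $z = \sqrt{s}\, u_0$ is independent of $(Z_v)_{v \in Y}$, with $s$ the required Gamma variable and $u_0$ uniform and independent of $s$. Also $(W/p_\kappa)(\infty) = z$. By (\ref{eq:matrix-rule}) and Lemma \ref{lem:phases}, $\lambda$ is given by the local rule, with inputs independent of the spectra on $\partial Y$. Proposition \ref{prop:step} completes the induction.
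\end{proof}

\subsection{Definition of the network ensemble}

For $\gamma_{ij} \in \FF$ with $|\gamma_{ij}| < 1$, define $c_{ij}$ and $G_{ij}$ as in the introduction, and write
\begin{equation} \label{eq:U}
U = (G_{m1} \cdots G_{mn}) \cdots (G_{11} \cdots G_{1n}) = \begin{pmatrix} * & Z \\ * & V \end{pmatrix}.
\end{equation}
The \emph{network ensemble} is the matrix $Z$ for independent $\gamma_{ij}$ with densities proportional to $(1 - |\gamma|^2)^{\alpha_{ij} - 1}$. Equivalently, $c_{ij}^2 \sim \Beta(\alpha_{ij}, \theta)$, and $\gamma_{ij}/|\gamma_{ij}|$ is uniform and independent of $c_{ij}$.

Expanding (\ref{eq:U}) writes each entry of $U$ as a sum over paths in the grid which move down and to the left. At the site $(i, j)$, a path receives the weight $c_{ij}$ for going straight, $\gamma_{ij}$ for turning from down to left, and $-\overline{\gamma}_{ij}$ for turning from left to down. The weights are multiplied from right to left. The paths for $Z_{ij}$ enter at the top of column $j$ and leave at the left of row $i$. The paths for $V$ enter at the top and leave at the bottom. The following deterministic facts are standard for Schur parameters, and we include their proof. Set
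\[
\rho_{ij} = \prod_{i' < i} c_{i'j} \prod_{j' < j} c_{ij'}.
\]

\begin{lemma} \label{lem:network}
The entry $Z_{ij}$ depends only on the $\gamma_{i'j'}$ with $i' \leq i$ and $j' \leq j$. Moreover:
\begin{itemize}
\item[(a)] every corner of $Z$ has norm less than $1$, and $D(\sigma^{i, j}) = \prod_{i' \leq i,\, j' \leq j} c_{i'j'}^2$;
\item[(b)] in the notation of (\ref{eq:matrix-rule}), $\rho_{ij}^2 = g(1)/D(\kappa)^2$ and $z + yM^*(1 - MM^*)^{-1}x = \rho_{ij}\gamma_{ij}$;
\item[(c)] the map $(\gamma_v)_{v \in Y} \mapsto (Z_v)_{v \in Y}$ is a bijection onto the set of arrays whose spectra on $\partial Y$ are less than $1$, and its Jacobian is $\prod_{v \in Y} \rho_v^\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
The paths for $Z_{ij}$ stay in the $i \times j$ corner of the grid. This gives the first claim and lets us take $(m, n) = (i, j)$ in (a). The block $V$ is triangular, with positive diagonal entries $V_{j'j'} = \prod_{i'} c_{i'j'}$. Since $Z^*Z + V^*V = I$, part (a) follows.

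The formula for $\rho_{ij}^2$ follows from (a) and $g(1) = D(\mu)D(\nu)$. Put $z_0 = yM^*(1 - MM^*)^{-1}x$. At $t = 1$, the identity (\ref{eq:matrix-rule}) reads
\begin{equation} \label{eq:ball}
D(\lambda)/D(\kappa) = \rho_{ij}^2 - |z + z_0|^2.
\end{equation}
By (a), the left side is $\rho_{ij}^2(1 - |\gamma_{ij}|^2)$, so $|z + z_0| = \rho_{ij}|\gamma_{ij}|$. Only one path for $Z_{ij}$ visits the site $(i, j)$, and its weight is $\rho_{ij}\gamma_{ij}$. Hence $z + z_0 - \rho_{ij}\gamma_{ij}$ does not depend on $\gamma_{ij}$. It vanishes at $\gamma_{ij} = 0$, which proves (b).

By (b), the map in (c) is triangular, injective, and has the stated Jacobian. For surjectivity, note that every corner contained in $Y$ is a submatrix of a corner at a vertex of $\partial Y$, so it has norm less than $1$. Add the boxes one at a time. At each step $D(\lambda) > 0$, and (\ref{eq:ball}), which holds for any value of $z$, shows that $\gamma_{ij} := (z + z_0)/\rho_{ij}$ lies in the open unit ball.
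\end{proof}

\subsection{Matrix model at $\beta = 1, 2, 4$}

We can now prove the first main result.

\begin{theorem} \label{thm:network}
For $\beta = 1, 2, 4$ and every $Y$, the spectra $(\sigma^v)_{v \in \partial Y}$ of the network ensemble form the Heckman-Opdam process with parameters $(\pi, \hpi)$.
\end{theorem}
\begin{proof}
The factor $c_{ij}$ occurs in $\rho_v$ for $(Y_i - j) + (Y'_j - i)$ boxes $v \in Y$. By Lemma \ref{lem:network}(c), the density of $(Z_v)_{v \in Y}$ is therefore proportional to
\[
\prod_{(i, j) \in Y} (c_{ij}^2)^{\alpha_{ij} - 1 - \theta(Y_i - j + Y'_j - i)}
\]
on the set where the spectra on $\partial Y$ are less than $1$, and it vanishes elsewhere. The exponent is a function of $i$ plus a function of $j$. By Lemma \ref{lem:network}(a), the product equals
\[
\prod_{i = 1}^m \left( \frac{D(\sigma^{i, Y_i})}{D(\sigma^{i - 1, Y_i})} \right)^{\theta(\hpi_i - Y_i + i) - 1} \prod_{j = 1}^n \left( \frac{D(\sigma^{Y'_j, j})}{D(\sigma^{Y'_j, j - 1})} \right)^{\theta(\pi_j - Y'_j + j)}.
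\]
The density is thus a function of the spectra on $\partial Y$.

The theorem is trivial for empty $Y$. Assume it for $Y$ and add the box $(i, j)$. Put $B = c_{ij}^2$ and $u_0 = \gamma_{ij}/|\gamma_{ij}|$. These are independent of each other and of $(Z_v)_{v \in Y}$, with $B \sim \Beta(\alpha, \theta)$ and $u_0$ uniform. By Lemma \ref{lem:network}(b), the polynomial $W$ in (\ref{eq:matrix-rule}) satisfies
\[
(W/p_\kappa)(1) = \sqrt{s}\, u_0, \qquad s = \frac{g(1)}{D(\kappa)^2} (1 - B).
\]
By Lemma \ref{lem:phases}, $(u_0, \ldots, u_k)$ and $B$ have the law of the inputs at $(i, j)$ and are independent of the spectra on $\partial Y$. So $W$ satisfies (\ref{eq:interp}) with $t_0 = 1$, and $\lambda$ is given by the local rule. Proposition \ref{prop:step} completes the induction.
\end{proof}

\begin{corr} \label{corr:ensemble}
For $\beta = 1, 2, 4$ and fixed $n$, the sequence $\bsig^{1, n} \prec \bsig^{2, n} \prec \cdots$ of the network ensemble is the Heckman-Opdam ensemble with parameters $(\pi, \hpi)$. The $\sigma^{m, n}$ form a Markov chain, whose transition from $\tau$ on level $m - 1$ to $\sigma$ on level $m$ is
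\[
\prod_{j = 1}^n \frac{\Gamma(\alpha_{mj} + \theta)}{\Gamma(\alpha_{mj})} \cdot \frac{Q_\pi(\sigma)}{Q_\pi(\tau)} P_{\hpi_m}(\sigma/\tau) \, d_*\sigma.
\]
\end{corr}
\begin{proof}
By Theorem \ref{thm:network} for the rectangle, the first $m$ levels have law (\ref{eq:ensemble}). Divide by the same expression for $m - 1$.
\end{proof}

\begin{corr} \label{corr:lue}
Let $\beta = 2$. For every $Y$, the transformed spectra $(\bsig^v)_{v \in \partial Y}$ of the network ensemble have the same joint law as the spectra of the generalized Wishart ensemble with the same parameters. In particular, if $m = n$ and the $\gamma_{ij}$ are uniform in the unit disc, then the eigenvalues of $-\log(V^*V)$ have the law of those of $X^*X$, where $X$ is an $n \times n$ matrix of independent complex Gaussians with mean $0$ and variance $1$.
\end{corr}
\begin{proof}
For $\theta = 1$ we have $\psi(\sigma/\tau) = 1_{\tau \prec \sigma}$ and $b = 1$, and $K_{ij} = 1/\alpha_{ij}$ in both cases. The Heckman-Opdam process in the coordinates $\bsig$ is therefore the multivariate Bessel process. Apply Theorems \ref{thm:wishart} and \ref{thm:network}. For the last claim, take $\alpha_{ij} = 1$ and use $V^*V = I - Z^*Z$.
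\end{proof}

\begin{remark}
The largest eigenvalue of $X^*X$, centered by $4n$ and divided by $2^{4/3}n^{1/3}$, converges in law to the GUE Tracy-Widom distribution \cite{Joh}. The same therefore holds for the negative logarithm of the smallest eigenvalue of $V^*V$.
\end{remark}

\subsection{The Jacobi ensemble} \label{sec:jacobi}

Call an element of $\FF$ a standard Gaussian if its $\beta$ real components are independent $N(0, 1)$ variables. Fix an integer $A \geq n$. Let $X$ be an $A \times n$ matrix and $\hX$ an $\infty \times n$ matrix, all of whose entries are independent standard Gaussians, and let $\hX_m$ consist of the first $m$ rows of $\hX$. Level $m$ of the \emph{multilevel Jacobi ensemble} consists of the $\min\{m, n\}$ smallest eigenvalues of
\[
J_m = X^*X \big( X^*X + \hX_m^*\hX_m \big)^{-1}.
\]

\begin{corr} \label{corr:jacobi}
For $\beta = 1, 2, 4$, the negative logarithms of the eigenvalues of the multilevel Jacobi ensemble with parameters $(A, n)$ form, on all levels $m \geq 1$, the Heckman-Opdam ensemble with $\pi = (A - n + 1, \ldots, A)$ and $\hpi = (0, 1, \ldots)$.
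\end{corr}
\begin{proof}
Applying Gram-Schmidt to the columns of $X$, starting from the last, gives Bartlett's decomposition $X^*X = L^*L$. Here $L$ is lower triangular with independent entries, those below the diagonal are standard Gaussians, and $L_{jj} > 0$ with $L_{jj}^2 \sim \chi^2_{\beta(A - n + j)}$.

Apply rotations $G_{1n}, \ldots, G_{11}, G_{2n}, \ldots, G_{m1}$, in this order, to the stacked matrix $\left( \begin{smallmatrix} \hX_m \\ L \end{smallmatrix} \right)$. The rotation $G_{ij}$ mixes row $i$ of the upper block with row $j$ of the lower block. If $\zeta \in \FF$ and $l > 0$ are the current entries of these rows in column $j$, choose
\[
\gamma_{ij} = -\zeta / \sqrt{l^2 + |\zeta|^2}.
\]
This replaces $(\zeta, l)$ by $(0, \sqrt{l^2 + |\zeta|^2})$. Both rows vanish in the columns after $j$, so earlier zeros are preserved. The $\gamma_{ij}$ do not depend on $m$.

We claim that at every stage the entries not yet equal to zero are independent of each other and of the $\gamma$'s already chosen. We claim also that they are standard Gaussians, except on the diagonal of the lower block, where the square of entry $j$ is $\chi^2_{\beta(A - n + j + i')}$ after $i'$ rotations have acted on its row. Suppose this holds just before $G_{ij}$. Then $l^2 \sim \chi^2_{\beta(\pi_j + \hpi_i)}$ and $|\zeta|^2 \sim \chi^2_\beta$. Hence $c_{ij}^2 = l^2/(l^2 + |\zeta|^2)$ is $\Beta(\alpha_{ij}, \theta)$, the direction of $\gamma_{ij}$ is uniform, and $l^2 + |\zeta|^2$ is $\chi^2_{\beta(\pi_j + \hpi_i + 1)}$; these three variables are independent. The entries of the two rows in the columns before $j$ are transformed by a unitary matrix independent of them. They therefore remain independent standard Gaussians, independent of $(\zeta, l)$. This proves the claim by induction, and shows that the $\gamma_{ij}$ are those of the network ensemble with parameters $(\pi, \hpi)$.

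At the end, $U \left( \begin{smallmatrix} \hX_m \\ L \end{smallmatrix} \right) = \left( \begin{smallmatrix} 0 \\ L_m \end{smallmatrix} \right)$ with $L_m$ invertible. Hence $L = V^*L_m$ and $X^*X + \hX_m^*\hX_m = L_m^*L_m$, so that
\[
J_m = L_m^* \, VV^* \, (L_m^*)^{-1}.
\]
Its eigenvalues are those of $V^*V = I - Z^*Z$. The $\min\{m, n\}$ smallest are the numbers $1 - \sigma^{m, n}_r$, and Corollary \ref{corr:ensemble} applies.
\end{proof}

\appendix

\section{A determinant identity} \label{sec:det}

For a matrix $M$ over $\RR$, $\CC$ or $\HH$, possibly with no rows or no columns, let $p_M$ be the monic polynomial whose roots are its squared singular values. By the determinant of a positive definite Hermitian matrix we mean the product of its eigenvalues. Over $\HH$ this is the fourth root of the determinant of the underlying real linear map, so the Schur complement formula holds for it.

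\begin{lemma} \label{lem:border}
Let $M^+ = \left( \begin{smallmatrix} M & x \\ y & z \end{smallmatrix} \right)$ with $z$ of size $d \times d$, and put $w(t) = z + yM^*(t - MM^*)^{-1}x$. For large $t$,
\begin{equation} \label{eq:border}
\frac{p_{M^+}(t)}{p_M(t)} = \det \begin{pmatrix} \sqrt{t}\, \big( 1 - y(t - M^*M)^{-1}y^* \big) & w(t) \\ w(t)^* & \sqrt{t}\, \big( 1 - x^*(t - MM^*)^{-1}x \big) \end{pmatrix}.
\end{equation}
Suppose $d = 1$, and let $\kappa, \mu, \nu, \lambda$ be the spectra of $M$, $(M \; x)$, $\left( \begin{smallmatrix} M \\ y \end{smallmatrix} \right)$, $M^+$. Then $W = p_\kappa w$ is a polynomial of degree at most $k = \ell(\kappa)$, and $p_\kappa p_\lambda = g - |W|^2$ with $g$ as in (\ref{eq:g}).
\end{lemma}
\begin{proof}
If $M$ has size $a \times b$, then $H_M = \left( \begin{smallmatrix} \sqrt{t} & M \\ M^* & \sqrt{t} \end{smallmatrix} \right)$ has determinant $t^{|a - b|/2} p_M(t)$ and inverse
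\[
\begin{pmatrix} \sqrt{t}\, (t - MM^*)^{-1} & -M(t - M^*M)^{-1} \\ -M^*(t - MM^*)^{-1} & \sqrt{t}\, (t - M^*M)^{-1} \end{pmatrix}.
\]
The matrix in (\ref{eq:border}) is the Schur complement of $H_M$ in $H_{M^+}$, which proves (\ref{eq:border}).

Let $d = 1$. The singular value decomposition of $M$ shows that $W$ is a polynomial of degree at most $k$. Taking the two Schur complements of $\left( \begin{smallmatrix} t - MM^* & x \\ x^* & 1 \end{smallmatrix} \right)$ gives
\[
1 - x^*(t - MM^*)^{-1}x = \frac{\det(t - MM^* - xx^*)}{\det(t - MM^*)} = t^{k - \ell(\mu)} \frac{p_\mu(t)}{p_\kappa(t)},
\]
and there is a similar formula for $y$ and $\nu$. So (\ref{eq:border}) becomes $p_\lambda/p_\kappa = g/p_\kappa^2 - |w|^2$. Multiplying by $p_\kappa^2$ gives an identity of polynomials for large $t$, and hence for all real $t$.
\end{proof}

\end{document}
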